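\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\seg}{Seg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{A Determinantal Proof of Segre's Regularity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Segre bound for the regularity of a fat point scheme was conjectured by Trung and by Fatabbi and Lorenzini, and it was proved by Nagel and Trok using a new partition theorem for matroids. A short proof is given, valid over any field, that needs neither matroids nor an induction on the scheme. A dimension count produces one matrix of linear forms whose maximal minors vanish on the scheme and force the bound.
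\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $P_1,\ldots,P_s$ be distinct $K$-rational points of $\PP^n$, where $n, s \ge 1$, and let $m_1,\ldots,m_s$ be positive integers. The \emph{fat point scheme} $X = \sum_{i=1}^s m_i P_i$ is defined by the ideal $I_X = \bigcap_{i=1}^s I_{P_i}^{m_i}$ of $R = K[x_0,\ldots,x_n]$. Its Hilbert function $h_X(j) = \dim_K [R/I_X]_j$ never exceeds $\deg X$ and equals $\deg X$ for large $j$. The \emph{regularity index} $r(X)$ is the first degree in which equality holds. It is one less than the Castelnuovo-Mumford regularity of $X$. Trung (see \cite{T-00}) and Fatabbi and Lorenzini \cite{FL} predicted that $r(X)$ is at most the \emph{Segre bound}
\[
\seg X = \max \left\{ \left\lceil \frac{w_L(X) - 1}{\dim L} \right\rceil \;\middle|\; L \subseteq \PP^n \text{ linear},\ \dim L \ge 1 \right\},
\quad \text{where } w_L(X) = \sum_{P_i \in L} m_i.
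\]

This inequality was first obtained in special cases, among them
\begin{itemize}
\item points in linearly general position, by B.~Segre \cite{S} in $\PP^2$ and by Catalisano, Trung, and Valla \cite{CTV} in $\PP^n$,
\item arbitrary points of $\PP^2$ (see \cite{F, T-99}) or of $\PP^3$ (see \cite{FL, T-00}), \; and
\item $n+3$ points spanning $\PP^n$ (see \cite{BDP}).
\end{itemize}
The general case is a theorem of Nagel and Trok \cite{NT}, whose proof is the only one we know of. They estimate the rank of an auxiliary matroid and combine this with the theorem of Edmonds and Fulkerson to get a new result on matroid partitions. That result is applied recursively to construct products of linear forms, which then enter, by way of residual schemes, an induction on the number of points and on the multiplicities.

The purpose of this note is to give a simpler proof of their theorem, in which all points are treated at once. Put $d = \seg X$, and fix a hyperplane that misses $X$. We construct a matrix of linear forms with $d+1$ rows whose rank drops by at least $m_i$ at $P_i$, but does not drop anywhere on the hyperplane. By the first property, its maximal minors lie in $I_X$. By the second, they span all forms of degree $d+1$ on the hyperplane. Together these facts give $r(X) \le d$.

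To get the matrix, we choose $m_i$ general points in the fiber of $\PP^n \times \PP^d$ over $P_i$ and take the bilinear forms that vanish at all chosen points. This also explains the shape of the bound: in the inequality $w_L(X) \le d \cdot \dim L + 1$, the number $d \cdot \dim L$ is the codimension of $L \times \PP^d$ in its Segre embedding. Apart from linear algebra and the facts on $h_X$ recalled above, the proof uses only basic dimension theory and the cohomology of line bundles on projective space. It does not recover the partition theorem of \cite{NT}, which holds for arbitrary matroids.

The idea of bounding the regularity of a scheme by the maximal minors of a linear matrix is well known from the work of Gruson, Lazarsfeld, and Peskine on curves \cite{GLP}, and the property of minors that we need goes back to Eagon and Northcott \cite{EN}. From \cite{NT} we borrow the encoding of $X$ as a list of vectors with repetitions. Our contribution is the construction of the matrix.

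The note is organized as follows. Section 2 contains the dimension count. In Section 3 we give a direct proof of the required property of maximal minors. The Segre bound is deduced in Section 4.


\section{Spans of Rank One Tensors}

In this section we show that the span of suitable general tensors of rank one avoids a certain Segre variety. The field $K$ is assumed to be algebraically closed. As usual, a property holds for a \emph{general} point of an affine space if it holds on a dense Zariski open subset.

Let $v_1,\ldots,v_w$ be vectors in $V = K^{n+1}$, not necessarily distinct. For $A \subseteq \{1,\ldots,w\}$, write $\rk A$ for the dimension of the span of the vectors $v_e$ with $e \in A$.

\begin{proposition}
   \label{prop:tensors}
Let $H \subset V$ be a subspace of codimension one that contains none of the vectors $v_1,\ldots,v_w$. Let $d \ge 0$ be an integer such that
\begin{equation}
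   \label{eq:count}
|A| \le d \cdot (\rk A - 1) + 1 \quad \text{whenever } \rk A \ge 2,
\end{equation}
and set $C = K^{d+1}$. Then, for general $(c_1,\ldots,c_w) \in C^w$, the span of $v_1 \otimes c_1, \ldots, v_w \otimes c_w$ in $V \otimes C$ contains no non-zero tensor $v \otimes c$ with $v \in H$ and $c \in C$.
\end{proposition}

\begin{proof}
For a non-empty subset $A \subseteq \{1,\ldots,w\}$, let $B_A \subseteq C^A$ be the set of tuples $(c_e)_{e \in A}$ that admit a relation
\begin{equation}
   \label{eq:relation}
\sum_{e \in A} a_e \, v_e \otimes c_e = v \otimes c \neq 0 \quad \text{with } v \in H,\ c \in C, \text{ and all } a_e \in K^*.
\end{equation}
There are finitely many subsets $A$, so it suffices to show that no $B_A$ is dense in $C^A$.

Let $U$ be the span of the vectors $v_e$ with $e \in A$, and write $\dim U = \rho + 1$. Then $U \cap H$ has dimension $\rho$. The left-hand side of \eqref{eq:relation} is in $U \otimes C$, which forces $v \in U \cap H$. In particular, $B_A$ is empty if $\rho = 0$.

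Let $\rho \ge 1$. The set $\Sigma = \{v \otimes c \mid v \in U \cap H,\ c \in C\}$ is the affine cone over the Segre variety $\PP^{\rho - 1} \times \PP^d$, so it has dimension $\rho + d$. By \eqref{eq:count}, its codimension in $U \otimes C$ is
\[
(\rho + 1)(d+1) - (\rho + d) = d \rho + 1 \ge |A|.
\]
The linear map
\[
\pi \colon C^A \to U \otimes C, \quad (b_e)_{e \in A} \mapsto \sum_{e \in A} v_e \otimes b_e,
\]
is surjective. Hence $Y = \pi^{-1}(\Sigma) \cong \Sigma \times \ker \pi$ satisfies $\dim Y \le \dim C^A - |A|$.

Fix $e_0 \in A$. After dividing \eqref{eq:relation} by $a_{e_0}$, we may assume $a_{e_0} = 1$. The relation shows that $(a_e c_e)_{e \in A}$ is in $Y$. Thus, $B_A$ is contained in the image of the morphism
\[
Y \times (K^*)^{A \setminus \{e_0\}} \to C^A, \quad \big( (b_e), (a_e) \big) \mapsto (a_e^{-1} b_e)_{e \in A}, \quad \text{where } a_{e_0} = 1.
\]
Its source has dimension $\dim Y + |A| - 1 < \dim C^A$. Therefore $B_A$ is not dense.
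\end{proof}

\begin{remark}
The above count is of the kind used in the classical trisecant lemma. Tensors $v_e \otimes c_e$ with general $c_e$ are also familiar in combinatorics, where they represent a union of copies of a matroid (see, e.g., \cite{W}). We make no use of this interpretation.
\end{remark}


\section{Maximal Minors}

We now turn to matrices of linear forms that have full rank everywhere, still assuming that $K$ is algebraically closed. The next statement is a standard consequence of the Eagon-Northcott complex \cite{EN}. To keep the note self-contained, we prove it directly by adding one row at a time. The vector bundles that appear are known as Steiner bundles (see, e.g., \cite{AO}).

\begin{lemma}
   \label{lem:minors}
Let $M$ be a $k \times N$ matrix of linear forms on $\PP^q$, where $q \ge 0$, that has rank $k$ at every point of $\PP^q$. Then the $k \times k$ minors of $M$ span the space of all forms of degree $k$.
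\end{lemma}

\begin{proof}
Write $\Oc = \Oc_{\PP^q}$. For $0 \le j \le k$, the first $j$ rows of $M$ define a map $\Oc(-1)^j \to \Oc^N$ that is injective on every fiber. So its cokernel $\Gc_j$ is a vector bundle. One has $\Gc_0 = \Oc^N$ and, for $j \ge 1$, a locally split exact sequence $0 \to \Oc(-1) \to \Gc_{j-1} \to \Gc_j \to 0$. Since $\Oc(-1)$ has rank one, taking exterior powers gives exact sequences
\begin{equation}
   \label{eq:wedge}
0 \to (\Lambda^{a-1} \Gc_j)(-1) \to \Lambda^a \Gc_{j-1} \to \Lambda^a \Gc_j \to 0 \qquad (a \ge 1,\ 1 \le j \le k).
\end{equation}
We claim that
\begin{equation}
   \label{eq:vanishing}
H^i \big( (\Lambda^a \Gc_j)(-i) \big) = 0 \quad \text{for all } i \ge 1,\ a \ge 0, \text{ and } 0 \le j \le k.
\end{equation}
If $a = 0$ or $j = 0$, then $\Lambda^a \Gc_j$ is a trivial bundle, and $H^i(\Oc(-i)) = 0$ for $i \ge 1$ (see \cite[Theorem III.5.1]{H}). Otherwise, \eqref{eq:wedge} yields an exact sequence
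\[
H^i \big( (\Lambda^a \Gc_{j-1})(-i) \big) \to H^i \big( (\Lambda^a \Gc_j)(-i) \big) \to H^{i+1} \big( (\Lambda^{a-1} \Gc_j)(-i-1) \big),
\]
whose outer terms vanish by induction on $a + j$. This proves \eqref{eq:vanishing}.

By the case $i = 1$, each map $\Lambda^a \Gc_{j-1} \to \Lambda^a \Gc_j$ in \eqref{eq:wedge} is surjective on global sections. This is trivially true for $a = 0$ as well. Hence the composition
\[
\gamma \colon \Lambda^{N-k} \Oc^N \to \Lambda^{N-k} \Gc_k
\]
is surjective on global sections. Now let $\delta \colon \Lambda^{N-k} \Oc^N \to (\Lambda^N \Oc^N)(k) = \Oc(k)$ be exterior multiplication by the $k$ rows of $M$. Locally the rows are part of a basis of $\Oc^N$, and in such a basis one sees that $\delta$ is surjective with the same kernel as $\gamma$. So $\delta$ is surjective on global sections too. It maps the standard basis of $\Lambda^{N-k} K^N$ to the $k \times k$ minors of $M$, up to sign, and the assertion follows.
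\end{proof}


\section{Fat Point Schemes}

In this section $K$ is again an arbitrary field. We combine the two preceding results by means of the following well-known observation.

\begin{lemma}
   \label{lem:hyperplane}
Let $X \subset \PP^n$ be a fat point scheme, and let $d \ge 0$ be an integer. If $[R]_{d+1} \subseteq I_X + (\ell)$ for some linear form $\ell$, then $r(X) \le d$.
\end{lemma}

\begin{proof}
The ring $R/(I_X + (\ell))$ is zero in all degrees greater than $d$. Thus, multiplication by $\ell$ maps $[R/I_X]_j$ onto $[R/I_X]_{j+1}$ for each $j \ge d$. It follows that $\deg X \ge h_X(d) \ge h_X(j) = \deg X$ for $j \gg 0$.
\end{proof}

We are ready for the main result.

\begin{theorem}[Nagel and Trok]
   \label{thm:Segre}
Every fat point scheme $X = \sum_{i=1}^s m_i P_i \subset \PP^n$ satisfies $r(X) \le \seg X$.
\end{theorem}

\begin{proof}
Set $d = \seg X$. Choose a coordinate vector in $V = K^{n+1}$ for each point $P_i$, and list it $m_i$ times. This gives vectors $v_1,\ldots,v_w$, where $w = \sum_{i=1}^s m_i$. Let $E_i$ be the set of the $m_i$ indices that belong to $P_i$. If $A \subseteq \{1,\ldots,w\}$ has $\rk A \ge 2$, then the corresponding points span a linear space $L \subseteq \PP^n$ of dimension $\rk A - 1 \ge 1$, and the definition of $\seg X$ gives
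\[
|A| \le w_L(X) \le d \cdot \dim L + 1.
\]
So Condition \eqref{eq:count} holds. Taking for $L$ any line through $P_i$, we also get $m_i \le d+1$. These are the only properties of $d$ that we will use. Neither they nor the Hilbert function of $X$ are affected by a field extension. Hence we may assume that $K$ is algebraically closed.

Choose a linear form $\ell$ that vanishes at none of the points $P_i$, and let $H \subset V$ be its kernel. Put $C = K^{d+1}$, and let $(c_1,\ldots,c_w) \in C^w$ be general. Then the conclusion of Proposition~\ref{prop:tensors} holds. Moreover, for each $i$, the vectors $c_e$ with $e \in E_i$ are linearly independent because $m_i \le d+1$. Take any linear map
\[
\ffi \colon V \otimes C \to K^N
\]
whose kernel is the span of $v_1 \otimes c_1, \ldots, v_w \otimes c_w$. Given a basis $u_0,\ldots,u_d$ of $C$, let $M$ be the $(d+1) \times N$ matrix with rows
\[
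\ffi(x \otimes u_0), \ \ldots, \ \ffi(x \otimes u_d), \quad \text{where } x = (x_0,\ldots,x_n).
\]
Its entries are linear forms. Denote by $J \subseteq R$ the ideal generated by its minors of size $d+1$. A change of the basis of $C$ multiplies all these minors by a non-zero constant, so $J$ does not depend on the basis.

First, fix $i$, and use a basis of $C$ that contains the vectors $c_e$ with $e \in E_i$. Since $\ffi(v_e \otimes c_e) = 0$, the corresponding $m_i$ rows of $M$ have all their entries in $I_{P_i}$. Each minor of size $d+1$ involves all rows, and thus it lies in $I_{P_i}^{m_i}$. This proves $J \subseteq I_X$.

Second, let $0 \neq v \in H$. By Proposition~\ref{prop:tensors}, one has $\ffi(v \otimes c) \neq 0$ for each non-zero $c \in C$. In other words, the rows of $M$ are linearly independent at every point of the hyperplane $\{\ell = 0\} \cong \PP^{n-1}$. Applying Lemma~\ref{lem:minors} to the restriction of $M$ to this hyperplane, we obtain
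\[
[R]_{d+1} \subseteq J + (\ell) \subseteq I_X + (\ell).
\]
Now Lemma~\ref{lem:hyperplane} gives $r(X) \le d$.
\end{proof}

We close with a small case in which the matrix can be written down.

\begin{example}
Let $X$ be the reduced scheme of the $n+1$ coordinate points, represented by the standard basis $v_0,\ldots,v_n$ of $V$, and let $K$ be infinite. Then $\seg X = 1$, so $C$ has a basis $u_0, u_1$. Taking $c_i = u_1 - \lambda_i u_0$ with distinct scalars $\lambda_0,\ldots,\lambda_n$, the construction gives
\[
M = \begin{pmatrix} x_0 & x_1 & \cdots & x_n \\ \lambda_0 x_0 & \lambda_1 x_1 & \cdots & \lambda_n x_n \end{pmatrix}.
\]
Its maximal minors are the forms $(\lambda_j - \lambda_i) x_i x_j$ with $i < j$. So the rank of $M$ drops exactly at the coordinate points, and here one even has $J = I_X$.
\end{example}


\begin{thebibliography}{99}

\bibitem{AO}
V.~Ancona and G.~Ottaviani, \emph{Unstable hyperplanes for Steiner bundles and multidimensional matrices}, Adv. Geom. \textbf{1} (2001), 165--192.

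\bibitem{BDP}
E.~Ballico, O.~Dumitrescu, and E.~Postinghel, \emph{On Segre's bound for fat points in $\PP^n$}, J. Pure Appl. Algebra \textbf{220} (2016), 2307--2323.

\bibitem{CTV}
M.~V.~Catalisano, N.~V.~Trung, and G.~Valla, \emph{A sharp bound for the regularity index of fat points in general position}, Proc. Amer. Math. Soc. \textbf{118} (1993), 717--724.

\bibitem{EN}
J.~A.~Eagon and D.~G.~Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem{F}
G.~Fatabbi, \emph{Regularity index of fat points in the projective plane}, J. Algebra \textbf{170} (1994), 916--928.

\bibitem{FL}
G.~Fatabbi and A.~Lorenzini, \emph{On a sharp bound for the regularity index of any set of fat points}, J. Pure Appl. Algebra \textbf{161} (2001), 91--111.

\bibitem{GLP}
L.~Gruson, R.~Lazarsfeld, and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

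\bibitem{H}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, New York, 1977.

\bibitem{NT}
U.~Nagel and B.~Trok, \emph{Segre's regularity bound for fat point schemes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 217--237; arXiv:1611.06279.

\bibitem{S}
B.~Segre, \emph{Alcune questioni su insiemi finiti di punti in geometria algebrica}, Atti Convegno Internazionale di Geometria Algebrica (Torino, 1961), 15--33.

\bibitem{T-99}
P.~V.~Thien, \emph{On Segre bound for the regularity index of fat points in $\PP^2$}, Acta Math. Vietnam. \textbf{24} (1999), 75--81.

\bibitem{T-00}
P.~V.~Thien, \emph{Segre bound for the regularity index of fat points in $\PP^3$}, J. Pure Appl. Algebra \textbf{151} (2000), 197--214.

\bibitem{W}
W.~Whiteley, \emph{The union of matroids and the rigidity of frameworks}, SIAM J. Discrete Math. \textbf{1} (1988), 237--255.

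\end{thebibliography}

\end{document}
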